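\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Persistence of Lyapunov Subcenter Manifolds]{A Short Proof of the
Persistence of Lyapunov Subcenter Manifolds under Dissipative Perturbations}
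\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Llave and Kogelbauer showed that a Lyapunov subcenter manifold of an
analytic Hamiltonian system survives weak damping as a spectral submanifold,
on a domain that does not shrink with the damping.

We give a short proof. After a change of time and a rescaling of the normal
variables, the invariance equation becomes Poincar\'e's linearization problem,
with divisors bounded away from zero uniformly in the damping. One contraction
in an algebra of power series then yields the manifold, its domain and its
asymptotic expansion together.

The proof needs a first integral but no symplectic structure, and it allows
resonances among the normal frequencies. It also gives the reduced dynamics in
closed form and Gevrey bounds for the expansion.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov \cite{Lyapunov} proved that a nonresonant pair of imaginary
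eigenvalues of an analytic conservative system gives rise to an analytic
surface of periodic orbits through the equilibrium; see also
\cite{Kelley,SiegelMoser}. This surface is the \emph{Lyapunov subcenter
manifold} (LSM). Damping of size $\eps$ destroys the periodic orbits. For each
fixed $\eps>0$ there is still an analytic invariant surface tangent to the
perturbed eigenspace \cite{CFL1,CFL3}, known in mechanics as a \emph{spectral
submanifold} (SSM) \cite{HallerPonsioen}. The general theory, however, provides
it only on a domain that shrinks as $\eps\to0$.

De la Llave and Kogelbauer \cite{LK} proved that, for Hamiltonian systems, the
SSM exists on a fixed domain and has an asymptotic expansion there whose first
term is the LSM. Szalai \cite{Szalai} also studies this limit. The proof in
\cite{LK} controls the Floquet multipliers of the Lyapunov orbits by
symplecticity, puts the system in a partial normal form, and builds approximate
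solutions by averaging to high order. It corrects them by a contraction of rate
$1-\cO(\eps)$ for the period map, and then returns from the map to the flow.

Our proof has none of these steps. It rests on three observations.
\begin{enumerate}
\item Change time so that all Lyapunov orbits have the same period, and divide
the normal variables by $\eps$. The tangential nonlinearity then carries a
factor $\eps$. This cancels the only small divisors in the linearization
problem, which are tangential and no smaller than a multiple of $|\eps|$.
\item The divisors of degree $m$ remain harmless when $\eps$ moves a distance
of order $1/m$ in any complex direction. If this is built into the norm,
Cauchy's inequality gives the whole expansion in $\eps$.
\item The change of time is undone by solving one linear equation.
\end{enumerate}
The Hamiltonian hypothesis and the second nonresonance condition of \cite{LK}
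turn out to be unnecessary. For the former, this settles a doubt raised in
\cite[Remark 2.5]{LK}.

Several ingredients are borrowed. The invariance equation is that of the
parameterization method \cite{CFL1,CFL3}. Solving it by power series with
linear reduced dynamics goes back to Poincar\'e \cite{Poincare} and Lyapunov;
see \cite{KL} for a recent use at a fixed contraction rate. Flattening the LSM
and equalizing the periods are preliminary steps in \cite{LK} as well, and the
estimates there are also made at distance $\cO(\eps)$ from the LSM.
Observation (3) is the classical fact that cohomologous time changes give
conjugate flows \cite{KatokHasselblatt}. Divisors whose zeros accumulate at
$\eps=0$, and the Gevrey expansions they produce, are familiar from singularly
perturbed equations with a regular singular point
\cite{BalserKostov,ContiMarchetti}. For SSMs near a Hopf bifurcation,
\cite{King} shows that each Taylor coefficient is regular on a parameter
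interval that shrinks with its degree.

\subsection{Organization of the paper}
Section~\ref{sec:LSM} proves Lyapunov's theorem in the form we need, so that
the paper is self-contained. The main theorem is stated and compared with
\cite{LK} in Section~\ref{sec:main}, and proved in Section~\ref{sec:proof}.
Section~\ref{sec:examples} has two examples that explain the form of the
statement, and Section~\ref{sec:applications} treats mechanical systems.

\subsection{Notation}
We write $B_\delta=\{x\in\complex^2:|x|<\delta\}$, $u=x_1^2+x_2^2$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A holomorphic
map is called \emph{real} if it takes real values when all its arguments,
including $\eps$, are real. Given $\theta,\eps_0>0$, put
\[
S=\{\eps\in\complex:\ |\eps|\le\eps_0,\ |\Im\eps|\le\theta|\Re\eps|\},
\qquad
U_m=\{\eps\in\complex:\ \dist(\eps,S)<\eps_0/m\}\quad(m\ge1).
\]
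Thus $S$ is a closed double sector that contains $[-\eps_0,\eps_0]$, and the
$U_m$ decrease to $S$. The letter $C$ denotes constants that may change from
line to line.

\subsection{Spaces of functions}
To state the results we use the weighted norm of \cite{LK},
\[
\|f\|_{\delta,d}=\sup_{x\in B_\delta\setminus\{0\}}|x|^{-d}|f(x)|.
\]
If $f$ is holomorphic and $f=\cO(|x|^d)$, the Schwarz lemma gives
$\|f\|_{\delta,d}=\delta^{-d}\sup_{B_\delta}|f|$.

The proofs use a different space. Let $z=(z_+,z_-)$ be linear coordinates for
$x\in\complex^2$, which may depend holomorphically on $|\eps|\le2\eps_0$. Write
$z^k=z_+^{k_+}z_-^{k_-}$ and $|k|=k_++k_-$. Let $\cB_r$ be the space of series
\[
f=\sum_{|k|\ge1}f_k(\eps)z^k,\qquad f_k\text{ holomorphic on }U_{|k|},\qquad
\|f\|_r=\sum_k r^{|k|}\sup_{U_{|k|}}|f_k|<\infty .
\]
It is complete, and $\|fg\|_r\le\|f\|_r\|g\|_r$ because the $U_m$ decrease. For
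vectors we take the largest norm of a component. Put $\cB=\bigcup_{r>0}\cB_r$.

\begin{lemma}\label{lem:B}
\leavevmode
\begin{enumerate}
\item[(i)] Let $g(\eps,X)$ be holomorphic near
$\{|\eps|\le2\eps_0\}\times\{0\}\subset\complex\times\complex^n$, with
$g(\eps,0)=0$. If $f\in\cB^n$, then $g(\eps,f)\in\cB$. If $g=\cO(|X|^2)$, then
for small $s$, and with $C$ independent of $r$ and $s$,
\[
\|g(\eps,f)-g(\eps,\tilde f)\|_r\le Cs\|f-\tilde f\|_r
\qquad\text{whenever }\|f\|_r,\|\tilde f\|_r\le s .
\]
\item[(ii)] If $f\in\cB$ vanishes at $\eps=0$, then $f/\eps\in\cB$.
\item[(iii)] If $f\in\cB$, there are $\delta,C>0$ such that the series $f$ and
all its termwise $\eps$-derivatives at fixed $x$ converge uniformly on
$S\times B_\delta$, with $|\partial_\eps^jf|\le C^{j+1}(j!)^2$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand $g=\sum g_\nu(\eps)X^\nu$, where $|g_\nu|\le C^{|\nu|}$. Then use
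$\|f^\nu-\tilde f^\nu\|_r\le|\nu|s^{|\nu|-1}\|f-\tilde f\|_r$, and the fact that
$\|f\|_r\to0$ as $r\to0$.

(ii) The set $U_m$ contains the disc $|\eps|<\eps_0/m$, so the Schwarz lemma
gives $\sup_{U_m}|f_k/\eps|\le(m/\eps_0)\sup_{U_m}|f_k|$ for $|k|=m$. Decreasing
$r$ absorbs the factor $m$.

(iii) Let $f\in\cB_r$ and choose $\delta$ so that $|z_\pm|\le r/e$ on
$B_\delta$. The part $f^{[m]}$ of degree $m$ is holomorphic and bounded by
$\|f\|_re^{-m}$ on $U_m\times B_\delta$. Cauchy's inequality on the disc of
radius $\eps_0/m$ about $\eps\in S$, together with $(m/2)^j\le j!\,e^{m/2}$,
gives
\[
|\partial_\eps^jf^{[m]}|\le\|f\|_r\,j!\,(m/\eps_0)^je^{-m}
\le\|f\|_r\,(2/\eps_0)^j(j!)^2e^{-m/2}.
\]
Now sum over $m$.
\end{proof}

\section{Lyapunov Subcenter Manifolds}\label{sec:LSM}

We study a family of vector fields, real analytic in $(\eps,X)$ near
$(0,0)\in\real\times\real^n$,
\begin{equation}\label{system}
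\dot X=F_\eps(X)=L_\eps X+\cO(|X|^2),
\end{equation}
and we write $F_0(X)=L_0X+\cN(X)$.

\begin{assumption}\label{ass:cons}
\leavevmode
\begin{enumerate}
\item The matrix $L_0$ is diagonalizable and its spectrum is imaginary.
\item It has simple eigenvalues $\pm\ri\omega_0$, with $\omega_0>0$, and no
other eigenvalue in $\ri\omega_0\integer$.
\item The field $F_0$ has an analytic first integral $I$ with $DI(0)=0$, and
$D^2I(0)$ is positive definite on the real eigenplane of $\pm\ri\omega_0$.
\end{enumerate}
\end{assumption}

In this section $\eps=0$ and $z_\pm=x_1\mp\ri x_2$. Choose complex conjugate
eigenvectors $e_\pm$ for $\pm\ri\omega_0$ and set
\[
E_0x=z_+e_++z_-e_-,\qquad \Lambda_0=\omega_0J,\qquad
\cL_0f(x)=Df(x)\Lambda_0x .
\]
Then $L_0E_0=E_0\Lambda_0$ and $\cL_0z^k=\ri\omega_0(k_+-k_-)z^k$.

\begin{theorem}[Lyapunov]\label{thm:Lyapunov}
Under Assumption~\ref{ass:cons} there are real holomorphic germs
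$V(x)=E_0x+\cO(|x|^2)$ and $p(x)=1+\cO(|x|^2)$, with $p$ a function of $u$
alone, such that
\begin{equation}\label{LSM}
\cL_0V=p\,F_0(V).
\end{equation}
\end{theorem}

So $V$ maps small real circles about the origin to orbits of period
$2\pi p/\omega_0$. These orbits fill the LSM. The proof follows the scheme of
\cite[\S\S16--17]{SiegelMoser}, with a contraction in place of majorants.

\begin{proof}
We use series in $\cB_r$ with constant coefficients. The operator $\cL_0-L_0$
is diagonal on the monomials $z^ke$, where $e$ runs through an eigenbasis of
$L_0$. Its nonzero eigenvalues are bounded away from zero. Its kernel is
spanned by the $u^jz_\pm e_\pm$, or equivalently by the $u^jE_0x$ and
$u^jL_0E_0x$. Hence each $v=\cO(|x|^2)$ in $\cB_r^n$ splits uniquely as
\[
v=(\cL_0-L_0)w-a(u)L_0E_0x-b(u)E_0x,\qquad
\|w\|_r+r\|a\|_r+r\|b\|_r\le C\|v\|_r,
\]
where $w=\cO(|x|^2)$ has no component in the kernel and $a(0)=b(0)=0$. The
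splitting is linear and preserves reality. With $V=E_0x+w$ and $p=1+a$, the
equation
\begin{equation}\label{unfolded}
\cL_0V=p\,F_0(V)+b\,E_0x
\end{equation}
reads $v=aL_0w+(1+a)\cN(E_0x+w)$. On the ball $\|v\|_r\le r^{3/2}$, the
right-hand side has norm $\cO(r^2)$ and Lipschitz constant $\cO(r^{1/2})$. So
there is a real solution for small $r$.

Applying $DI(V)$ to \eqref{unfolded} gives
\[
\cL_0(I\circ V)=b(u)\big(D^2I(0)(E_0x,E_0x)+\cO(|x|^3)\big).
\]
On a small real circle about the origin, the left-hand side has mean zero, $b$
is constant and the last factor is positive. Hence $b=0$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{The invariance equation}\label{sec:setup}
We look for an embedding $K_\eps$ and a planar vector field $R_\eps$ with
\begin{equation}\label{inv}
F_\eps(K_\eps(x))=DK_\eps(x)R_\eps(x).
\end{equation}
For real $\eps$, the image $M_\eps$ of the real disc is then an invariant
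surface. The only condition on the perturbation is that of \cite{LK}.

\begin{assumption}\label{ass:diss}
The eigenvalues $\lambda_\eps^\pm$ of $L_\eps$ that continue $\pm\ri\omega_0$
have real part $-\alpha\eps+\cO(\eps^2)$ for real $\eps$, where $\alpha>0$.
\end{assumption}

These eigenvalues are simple, hence holomorphic in $\eps$. We can therefore
write
\begin{equation}\label{kappa}
\lambda_\eps^\pm=\omega_\eps(\pm\ri-\kappa_\eps),\qquad
\kappa_\eps=\alpha\eps/\omega_0+\cO(\eps^2),
\end{equation}
with $\omega_\eps$ and $\kappa_\eps$ real and holomorphic.

Let $\Lambda_\eps$ be any real holomorphic family of $2\times2$ matrices that
continues $\Lambda_0$ and has the eigenvalues $\lambda_\eps^\pm$. The
\emph{standard choice} is $\omega_\eps(J-\kappa_\eps\Id)$. Continue $e_\pm$
holomorphically as eigenvectors of $L_\eps$, and $z_\pm$ as linear forms with
$z_\pm(\Lambda_\eps x)=\lambda^\pm_\eps z_\pm(x)$, keeping both pairs conjugate
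for real $\eps$. Put $E_\eps x=z_+e_++z_-e_-$. Let the columns of $E'_\eps$ be
a real holomorphic basis of the complementary spectral subspace. Then
\[
L_\eps E_\eps=E_\eps\Lambda_\eps,\qquad L_\eps E'_\eps=E'_\eps A_\eps
\]
for a matrix $A_\eps$ of size $n-2$. Since $A_0$ is diagonalizable with
imaginary spectrum, the eigenvalues $\mu$ of $A_\eps$ lie within $\cO(\eps)$ of
the imaginary axis. Fix $\beta$ such that all of them satisfy
$\Re\mu/\eps\ge-\beta$ for small real $\eps\ne0$.

\subsection{Statement of the main theorem}
Informally, the LSM continues to analytic invariant surfaces $M_\eps$ of fixed
size. They depend smoothly on $\eps$, analytically for $\eps\ne0$, and they are
unique among sufficiently smooth surfaces. Here is the precise statement.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:cons} and~\ref{ass:diss} hold, and let $\theta>0$.
There are $\delta,\eps_0,C>0$, a real holomorphic function $\sigma(u)$ with
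$\sigma(0)=1$, and a real family of holomorphic embeddings
\[
K_\eps:B_\delta\to\complex^n,\qquad K_\eps(x)=E_\eps x+\cO(|x|^2),\qquad
\eps\in S,
\]
with the following properties.
\begin{enumerate}
\item[(a)] Equation \eqref{inv} holds with
\[
R_\eps(x)=\sigma(u)\Lambda_\eps x,
\]
and $K_0$ parameterizes the LSM. For $\eps\ne0$ and this $R_\eps$, there is no
other holomorphic solution of the form $E_\eps x+\cO(|x|^2)$.

\item[(b)] The family $K_\eps$ is holomorphic in the interior of $S$ and
$C^\infty$ on $S$, in particular on $[-\eps_0,\eps_0]$. For all $j\ge0$, we have
$|\partial_\eps^jK_\eps|\le C^{j+1}(j!)^2$ on $S\times B_\delta$.

\item[(c)] Let $d\ge1$ and $N\ge0$. The Taylor polynomial $P_\eps$ of $K_\eps$
of degree $d-1$ in $x$ is holomorphic for $|\eps|<\eps_0/d$. Put
\[
K_\eps^{\le N}=P_\eps+\sum_{j=0}^NK^{(j)}\eps^j,\qquad
K^{(j)}=\frac1{j!}\,\partial_\eps^j(K_\eps-P_\eps)\Big|_{\eps=0}.
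\]
Then
\begin{align}
\|K_\eps-K_\eps^{\le N}\|_{\delta,d}&\le C_{N,d}|\eps|^{N+1}
&&\text{for }\eps\in S,\label{error}\\
\|F_\eps\circ K_\eps^{\le N}-DK_\eps^{\le N}R_\eps\|_{\delta,d}
&\le C_{N,d}|\eps|^{N+1}&&\text{for small }\eps\in\complex.\label{residual}
\end{align}

\item[(d)] Let $\ell\ge2$ be an integer with $\ell\alpha>\beta$. For small real
$\eps\ne0$, every locally invariant $C^\ell$ surface tangent to $E_\eps\real^2$
at the origin coincides with $M_\eps$ near the origin.
\end{enumerate}
\end{theorem}

For $d=1$ we have $P_\eps=0$, and \eqref{residual} remains true when $R_\eps$
is replaced by its Taylor polynomial of degree $N$ in $\eps$. So the Taylor
series of $K_\eps$ and $R_\eps$ in $\eps$ solve \eqref{inv} formally, and all
their coefficients are defined on the same ball.

\begin{remark}\label{rem:compare}
The main result of \cite{LK} is stated there as Theorems 3.7 and 3.8, under
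hypotheses that imply ours. The three conclusions of Theorem 3.8 correspond to
\eqref{residual}, to (a), and to \eqref{error} with $|\eps|^N$ in place of
$|\eps|^{N+1}$. The uniqueness assertion of Theorem 3.7 is (d). The domains
used there, complex neighborhoods of a small real disc, lie in $B_\delta$. On
two points we follow the proof in \cite{LK} and not the wording of its
Theorem 3.8, which cannot be taken literally.

First, that wording determines $\delta$ from $F_0$ alone, while the proof
decreases it \cite[Lemma 4.1]{LK}. Example~\ref{ex:radius} shows that $\delta$
has to depend on the perturbation.

Second, that wording uses polynomials in $\eps$ for the approximate embedding
and for the exact reduced field. The proof first normalizes the terms of low
degree in $x$, in a way that depends on $\eps$, and gives $DR_\eps(0)$ the
exact eigenvalues \cite[\S4.2.2]{LK}. This cannot be avoided. The norm in
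\eqref{error} is finite only if the terms of degree below $d$ are exact. Also,
\eqref{inv} forces $DR_\eps(0)$ to have the eigenvalues $\lambda_\eps^\pm$,
which may be impossible for a polynomial matrix (Example~\ref{ex:linear}). We
therefore leave $P_\eps$ and $\Lambda_\eps$ untruncated. Nothing is lost.
Whenever a polynomial $\Lambda_\eps$ exists we may choose it, and $R_\eps$ is
then a polynomial in $\eps$ of the same degree. In all cases, $P_\eps$ and the
nonlinear part of $R_\eps$ can be made independent of $\eps$ by changes of
variables (Remark~\ref{rem:normal}).
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Outline of the Proof}
It is enough to find a solution $K\in\cB^n$ of \eqref{inv}, since
Lemma~\ref{lem:B}(iii) then supplies the fixed domain and the expansion. We
rescale the equation, bound its divisors, solve it, and restore the original
time. Uniqueness comes last. Throughout,
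\[
\cL f(x)=Df(x)\Lambda_\eps x .
\]
The functions in Sections~\ref{sec:setup} and~\ref{sec:changes}, and the local
flow of $F_\eps$, are holomorphic near $\eps=0$. We take $\eps_0$ so small that
they are holomorphic for $|\eps|\le2\eps_0$ and that Lemma~\ref{lem:div} holds.

\subsection{Changes of variables and of time}\label{sec:changes}
With $V$ and $p$ from Theorem~\ref{thm:Lyapunov}, put
\[
\Phi_\eps(\xi,y)=V(\xi)+(E_\eps-E_0)\xi+E'_\eps y,\qquad
H_\eps=p(\xi)\,(D\Phi_\eps)^{-1}F_\eps\circ\Phi_\eps .
\]
The derivative $D\Phi_\eps(0)=(E_\eps,E'_\eps)$ is invertible, and $H_\eps$ has
the linear part $\diag(\Lambda_\eps,A_\eps)$. By \eqref{LSM},
$H_0(\xi,0)=(\Lambda_0\xi,0)$. So the nonlinear part of $H_\eps$, evaluated at
$(\xi,\eps\eta)$, vanishes at $\eps=0$. That is,
\begin{equation}\label{H}
H_\eps(\xi,\eps\eta)=(\Lambda_\eps\xi,\ \eps A_\eps\eta)
+\eps\,G(\eps,\xi,\eta),
\end{equation}
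where $G=(G_1,G_2)$ is real, holomorphic and $\cO(|\xi|^2+|\eta|^2)$.

We seek series $\xi(x)$ and $\eta(x)$ with
$\cL(\xi,\eps\eta)=H_\eps(\xi,\eps\eta)$. By \eqref{H} it suffices to solve
\begin{equation}\label{scaled}
(\cL-\Lambda_\eps)\xi=\eps\,G_1(\eps,\xi,\eta),\qquad
(\cL-A_\eps)\eta=G_2(\eps,\xi,\eta).
\end{equation}

\subsection{Study of the divisors}
By \eqref{kappa}, $\cL z^k=\gamma_kz^k$, where
\[
\gamma_k=\omega_\eps(\ri j-m\kappa_\eps),\qquad j=k_+-k_-,\qquad m=|k|.
\]
Inverses below are taken coefficient by coefficient, and removable
singularities at $\eps=0$ are filled in.

\begin{lemma}\label{lem:div}
Let $\eps_0$ be small. The operator $\eps\cL^{-1}$ is bounded on $\cB_r$. The
operators $\eps(\cL-\Lambda_\eps)^{-1}$ and $(\cL-A_\eps)^{-1}$ are bounded on
the series of order $\cO(|x|^2)$ in $\cB_r^2$ and $\cB_r^{n-2}$, respectively.
The bounds do not depend on $r$.
\end{lemma}

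\begin{proof}
The coordinates $z$ diagonalize $\Lambda_\eps$. So we have to invert
$\gamma_k-Q_\eps$ on $U_m$, where $Q_\eps$ is one of $0$, $\lambda_\eps^+$,
$\lambda_\eps^-$, $A_\eps$. Call $j$ \emph{resonant} if $\ri\omega_0j$ is an
eigenvalue of $Q_0$.

Let $\Gamma=\{w\in\complex:|\Im w|\le2\theta|\Re w|\}$, and let $Z$ be the
union of the cones $\ri j+\Gamma$ over the nonresonant integers $j$. This union
is locally finite, hence closed, and it meets the imaginary axis only at those
points $\ri j$. The spectrum of $Q_0/\omega_0$ is imaginary, so it avoids $Z$.
Therefore $(w-Q_0/\omega_0)^{-1}$ is bounded for $w\in Z$.

Given $\eps\in U_m$, choose $\eps'\in S$ with $|\eps-\eps'|<\eps_0/m$. By
\eqref{kappa}, $\kappa_{\eps'}\in\Gamma$ if $\eps_0$ is small. Also
$m|\kappa_\eps-\kappa_{\eps'}|\le C\eps_0$. For nonresonant $j$ this gives
\[
\omega_\eps^{-1}(\gamma_k-Q_\eps)=w-Q_0/\omega_0+\cO(\eps_0),\qquad
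w=\ri j-m\kappa_{\eps'}\in Z,
\]
uniformly in $k$. For small $\eps_0$, a Neumann series bounds
$(\gamma_k-Q_\eps)^{-1}$ on $U_m$, uniformly in $k$.

By Assumption~\ref{ass:cons}(2), no $j$ is resonant for $A_\eps$. The remaining
divisors are
\[
\gamma_k=-m\,\omega_\eps\kappa_\eps\quad(j=0,\ m\ge1),\qquad
\gamma_k-\lambda_\eps^\pm=-(m-1)\,\omega_\eps\kappa_\eps\quad(j=\pm1,\ m\ge2).
\]
Here the factor $\eps$ is used: $\eps/(\omega_\eps\kappa_\eps)$ is holomorphic
and bounded near $0$, because $\alpha\ne0$.
\end{proof}

\subsection{The Fixed-Point Argument}
Let $T=\diag\big(\eps(\cL-\Lambda_\eps)^{-1},(\cL-A_\eps)^{-1}\big)$ and
$W=(\xi,\eta)$. Since $(\cL-\Lambda_\eps)x=0$, the system \eqref{scaled}
follows from
\begin{equation}\label{fixed}
W=(x,0)+T\,G(\eps,W).
\end{equation}
Consider the ball $\|W\|_r\le2\|x\|_r$ in $\cB_r^n$, whose radius is $\cO(r)$.
By Lemmas~\ref{lem:B}(i) and~\ref{lem:div}, the right-hand side of
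\eqref{fixed} has Lipschitz constant $\cO(r)$ there. It sends $0$ to $(x,0)$.
For small $r$ it is therefore a contraction of the ball into itself. The fixed
point is real, because $T$ and $G$ preserve reality.

Put $\hat K=\Phi_\eps(\xi,\eps\eta)$ and $q_\eps=p(\xi)$. By
Lemma~\ref{lem:B}(i), $\hat K\in\cB^n$ and $q_\eps-1\in\cB$. By the definition
of $H_\eps$,
\begin{equation}\label{hatK}
\cL\hat K=q_\eps\,F_\eps(\hat K),\qquad\hat K=E_\eps x+\cO(|x|^2).
\end{equation}
This already gives an invariant surface of fixed size. At $\eps=0$ we have
$\hat K=V\circ\xi$, which parameterizes the LSM. Moreover, at $\eps=0$ the first
equation in \eqref{scaled} says that $\xi$ commutes with rotations. Hence $q_0$
is a function of $u$ alone. We set $\sigma=1/q_0$.

\subsection{Return to the original time}
We replace $q_\eps$ by $q_0$ in \eqref{hatK} by sliding each point along its
orbit. By Lemma~\ref{lem:B}(i), the function $q_0(x)-q_\eps(x)$ lies in $\cB$,
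and it vanishes at $\eps=0$. So Lemmas~\ref{lem:B}(ii) and~\ref{lem:div} give
\[
\tau=(\eps\cL^{-1})\,\frac{q_0-q_\eps}{\eps}\in\cB,\qquad
\cL\tau=q_0-q_\eps .
\]
Let $\phi_\eps^t(X)=X+\cO(|t||X|)$ be the local flow of $F_\eps$, which is
holomorphic in $(\eps,t,X)$. Define
\[
K_\eps(x)=\phi_\eps^{\tau(x)}\big(\hat K(x)\big).
\]
Then $K$ is real, $K_\eps=E_\eps x+\cO(|x|^2)$, and $K\in\cB^n$ by
Lemma~\ref{lem:B}(i). The chain rule, \eqref{hatK} and the identity
$D\phi_\eps^t\,F_\eps=F_\eps\circ\phi_\eps^t$ give
\[
\cL K_\eps=(\cL\tau)\,F_\eps(K_\eps)+q_\eps F_\eps(K_\eps)=q_0\,F_\eps(K_\eps).
\]
This is \eqref{inv} with $R_\eps=\sigma\Lambda_\eps x$. Since the LSM is
invariant, $K_0$ still parameterizes it.

\subsection{Dependence on the dissipation}\label{sec:dependence}
Apply Lemma~\ref{lem:B}(iii) to $K$, on a ball that we call $B_{2\delta}$. This
gives (b). It also gives $DK_\eps(x)=E_\eps+\cO(|x|)$ uniformly in $\eps\in S$.
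After decreasing $\delta$, all $K_\eps$ therefore embed $B_{2\delta}$ into a
fixed compact part of the domain of $F_\eps$, the function $\sigma$ is bounded,
and \eqref{inv} holds on $B_{2\delta}$.

The coefficients of $P_\eps$ are holomorphic on $U_d$, by the definition of
$\cB$. Taylor's formula for $K_\eps-P_\eps$ on the segment $[0,\eps]\subset S$
shows that $\Delta=K_\eps^{\le N}-K_\eps$ is $\cO(|\eps|^{N+1})$ on
$B_{2\delta}$. By Cauchy's inequality, so is $D\Delta$ on $B_\delta$. By
\eqref{inv}, the residual in \eqref{residual} equals
\[
F_\eps(K_\eps+\Delta)-F_\eps(K_\eps)-D\Delta\,R_\eps ,
\]
so it is $\cO(|\eps|^{N+1})$ on $B_\delta$ for small $\eps\in S$. Both $\Delta$
and the residual are $\cO(|x|^d)$, and the Schwarz lemma gives \eqref{error}
and \eqref{residual} on $S$. Finally, the residual is holomorphic in $\eps$ on
a full disc about $0$, so its orders of vanishing in $\eps$ and in $x$ persist
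there. This proves (c).

The expansion is computable. Each iteration of \eqref{fixed} determines one
more degree in $x$, and the $K^{(j)}$ are obtained by termwise differentiation.

\subsection{Uniqueness}
Let $\eps\in S\setminus\{0\}$. Suppose that two solutions of \eqref{inv} as in
(a) first differ in degree $m\ge2$. The term of degree $m$ of their difference
is annihilated by $\cL-L_\eps$. Since $L_\eps$ is similar to
$\diag(\Lambda_\eps,A_\eps)$, this contradicts Lemma~\ref{lem:div}. The proof
of (a) is complete.

For (d), let $\eps>0$ be so small that $\ell\,\Re\lambda_\eps^+<-\beta\eps$.
For $\eps<0$ one reverses time. In the coordinates
$(x,y)\mapsto K_\eps(x)+E'_\eps y$, the plane $y=0$ is invariant, so
\eqref{system} becomes
\[
\dot x=\Lambda_\eps x+\cO(|x|^2+|y|^2),\qquad
\dot y=\big(A_\eps+\cO(|x|+|y|)\big)y .
\]
A competing surface is a $C^\ell$ graph $y=h(x)=\cO(|x|^2)$ with
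\[
Dh(x)\big(\Lambda_\eps x+\cO(|x|^2)\big)=\big(A_\eps+\cO(|x|)\big)h(x).
\]
A first nonzero Taylor term of $h$, of degree at most $\ell$, would be
annihilated by $\cL-A_\eps$, contrary to Lemma~\ref{lem:div}. Hence
$h=\cO(|x|^\ell)$. For any $\nu>0$, an orbit on the graph that starts close
enough to the origin stays near it and satisfies, for all $t\ge0$,
\[
C^{-1}e^{-(\beta\eps+\nu)t}|y(0)|\le|y(t)|\le C|x(t)|^\ell
\le C'e^{\ell(\Re\lambda_\eps^++\nu)t}.
\]
The outer inequalities are Gronwall's, in norms adapted to $A_\eps$ and
$\Lambda_\eps$. Taking $\nu$ small and $t\to\infty$ gives $y(0)=0$. So $h=0$
near the origin, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}\label{rem:normal}
The two normalizations mentioned in Remark~\ref{rem:compare} are explicit.
They are not needed for the theorem.

For $d\ge2$, use $(x,y)\mapsto P_\eps(x)+E'_\eps y$ as coordinates in phase
space. Then $P_\eps$ becomes $(x,0)$, so that $K_\eps^{\le N}$ is a polynomial
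in $\eps$.

For the standard choice of $\Lambda_\eps$, change the variable in the disc to
\[
\tilde x=\exp\Big(\psi(u)\,
\frac{\Lambda_0-\Lambda_\eps}{\omega_\eps\kappa_\eps}\Big)x,\qquad
\psi(u)=\int_0^u\Big(\frac1{\sigma(s)}-1\Big)\frac{ds}{2s}.
\]
Along $R_\eps$ we have $\dot\psi=\omega_\eps\kappa_\eps(\sigma-1)$, so the
reduced field becomes $\Lambda_\eps\tilde x+(\sigma(u)-1)\Lambda_0\tilde x$.
Its nonlinear part does not depend on $\eps$, because
$\tilde x_1^2+\tilde x_2^2=ue^{2\psi(u)}$.

Both changes are holomorphic in all variables, also at $\eps=0$. By the chain
rule, the new embedding is again $C^\infty$ on $S$, for smaller $\eps_0$ and
$\delta$, and the proof of (c) applies to it.
\end{remark}

\section{Two mathematical examples}\label{sec:examples}

Both examples satisfy all the hypotheses of \cite{LK}, with $\omega_0=1$ and
normal eigenvalues $\pm\ri\sqrt2$.

\begin{example}[The linear part cannot be truncated]\label{ex:linear}
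The system
\[
\ddot q+\eps\begin{pmatrix}1&1\\1&1\end{pmatrix}\dot q
+\begin{pmatrix}1&0\\0&2\end{pmatrix}q=0,\qquad q\in\real^2,
\]
has the characteristic polynomial
$(\lambda^2+1)(\lambda^2+2)+\eps\lambda(2\lambda^2+3)$, and $\alpha=1/2$. This
polynomial has degree one in $\eps$ with coprime coefficients, so it is
irreducible in $\complex[\eps,\lambda]$. If a $2\times2$ matrix $\Lambda_\eps$
were polynomial in $\eps$ and had the eigenvalues $\lambda_\eps^\pm$, then
$\det(\lambda-\Lambda_\eps)$ would be a factor. Hence no exact reduced field is
polynomial in $\eps$.
\end{example}

\begin{example}[The radius depends on the perturbation]\label{ex:radius}
This is an elliptic version of the standard examples of nonanalytic center
manifolds; see \cite{vanStrien,King}. For $c>0$ and
$(\zeta,w)\in\complex^2=\real^4$, let
\[
\dot\zeta=\ri\zeta-\eps(1-c|\zeta|^2)\zeta,\qquad
\dot w=\ri\sqrt2\,w+\eps|\zeta|^2 .
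\]
The field $F_0$ is linear and does not depend on $c$. The SSM is the graph
$w=h(u)=\sum_{m\ge1}h_mu^m$, where $u=|\zeta|^2$ and
$-2\eps u(1-cu)h'=\ri\sqrt2\,h+\eps u$. Thus
\[
h_1=\frac{-\eps}{2\eps+\ri\sqrt2},\qquad
h_m=\frac{2\eps c\,(m-1)}{2\eps m+\ri\sqrt2}\,h_{m-1}\quad(m\ge2).
\]
For every $\eps>0$ the radius of convergence is $1/c$. The only singular point
of the linear equation for $h$ on that circle is $u=1/c$, so $h$ is singular
there. Hence the SSM is not an analytic graph over any disc of radius larger
than $c^{-1/2}$, and $\delta$ cannot be determined from $F_0$.

Moreover, $h_m$ has a pole at $\eps=-\ri/(\sqrt2\,m)$. So the width $1/m$ of
the sets $U_m$ is of the right order, and the expansion in $\eps$ need not
converge on any disc.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Weakly damped mechanical systems}
Consider $\mathsf M\ddot q+\eps\mathsf C\dot q+\nabla\mathsf U(q)=0$, with
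$\mathsf U$ analytic and $\nabla\mathsf U(0)=0$. Let $\mathsf M$, $\mathsf C$
and $D^2\mathsf U(0)$ be symmetric and positive definite. Let $\omega_0$ be a
simple natural frequency with mode shape $v$, and suppose that no other natural
frequency is an integer multiple of it. The energy is a first integral, and
$\alpha=v\cdot\mathsf Cv/(2\,v\cdot\mathsf Mv)>0$. So Theorem~\ref{thm:main}
applies, even if other frequencies are repeated, as is common in symmetric
structures. For the standard choice of $\Lambda_\eps$ and
$z_+=\rho e^{\ri\varphi}$, the motion on $M_\eps$ is exactly
\[
\dot\rho=\sigma(\rho^2)\,\Re\lambda_\eps^+\,\rho,\qquad
\dot\varphi=\sigma(\rho^2)\,\Im\lambda_\eps^+ .
\]
In the amplitude $\rho$, the damped frequency curve is thus a constant multiple
of the conservative one. For $\eps>0$ every orbit on $M_\eps$ tends to the
origin, so the germ in Theorem~\ref{thm:main}(d) determines all of $M_\eps$.

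\subsection{Concluding remarks}
The first integral was used only to obtain \eqref{LSM}. The proof therefore
covers any system for which \eqref{LSM} and the spectral hypotheses hold.
Analyticity is essential to the method, and we claim nothing about finitely
differentiable vector fields. Some restriction on the normal spectrum is also
needed: if $A_0$ has a simple negative eigenvalue, then $\gamma_k-A_\eps$ is
singular for a sequence of indices $k$ and of values $\eps\downarrow0$, as in
\cite{King}.

\end{document}
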